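\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\dx}{\,d_*x}

\begin{document}
\title{The Wilson function transform for the root system $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
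Both of Groenevelt's Wilson function transforms are extended from one variable to the root system $BC_n$, for every rank $n$ and every coupling constant $g>0$. The kernel is an entire, self-dual function. Up to a gauge factor it is a joint eigenfunction of van Diejen's rational difference operators, and it interpolates the multivariable Wilson polynomials in their degree. The transform of type I is unitary for Gustafson's measure, completed by finitely many lower-dimensional components. The transform of type II is unitary for a one-parameter family of measures with infinitely many components of each dimension below $n$. In both cases the inverse is the transform with dual parameters.
\end{abstract}
\maketitle

\section{Introduction}
The Wilson polynomials are eigenfunctions of a second order difference operator with imaginary step. Groenevelt \cite{G1} discovered that a very-well poised $_7F_6$-series attached to this operator, the Wilson function, is the kernel of two unitary transforms. The first, of type I \cite[Thm.~4.12]{G1}, acts on the $L^2$-space of the Wilson polynomials. The second, of type II \cite[Thm.~5.10]{G1}, depends on one more parameter, and its measure has infinitely many mass points. The transforms were later identified with Racah coefficients of $\mathfrak{su}(1,1)$ \cite{G2}, and a nonsymmetric theory was developed in rank one \cite{G3}.

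The polynomials have a well-known extension to the root system $BC_n$, due to van Diejen \cite{vD}. It is orthogonal for Gustafson's weight \cite{Gu}
\begin{equation}\label{eq:M}
M(x)=\prod_{j=1}^n\frac{\prod_{r=1}^4\Ga(a_r\pm ix_j)}{\Ga(\pm2ix_j)}\prod_{j<k}\frac{\Ga(g\pm ix_j\pm ix_k)}{\Ga(\pm ix_j\pm ix_k)},
\end{equation}
and it diagonalizes $n$ commuting difference operators.

In this paper we prove both of Groenevelt's theorems for $BC_n$, for all $n\ge1$ and all $g>0$, discrete spectrum included. We construct a function $\phi_\la(x)$ that is entire in $x,\la\in\C^n$ and in the parameters $a_r$, and that satisfies $n$ difference equations in each of $x$ and $\la$ (Theorem \ref{thm:phi}). It is the kernel of a unitary transform for a measure with continuous part $M$ (Theorem \ref{thm:I}), and of a second one for a measure with continuous part proportional to $M(x)/\prod_j\sin\pi(t\pm ix_j)$ (Theorem \ref{thm:II}). Each transform gives the joint spectral resolution of the difference operators. For type I the parameter domain is the whole domain of \cite{G1}. For type II we allow certain pairs of distinct real parameters, which are not covered in \cite{G1} even for $n=1$. On the other hand we require the parameters to have positive real part. This is not stated in \cite{G1}, but it cannot be dropped, see Remark \ref{rem:sharp}.

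As far as we know, neither transform has been obtained before for $n>1$. The closest results are the following. The Hecke algebra theory of the polynomials is in \cite{G4}. For $0<q<1$, Stokman \cite{S2} extended the Koornwinder polynomials to meromorphic kernels of any rank. His series converge because of a Gaussian factor which is lost at $q=1$, and the $L^2$-theory with infinitely many mass points \cite{KS}, \cite{S2} concerns rank one. Groenevelt and Ledoux \cite{GL} recently constructed unitary multivariate transforms by nesting one-variable Ruijsenaars transforms. Those kernels have no Weyl group symmetry and belong to different operators. At the level of differential operators, the Plancherel formula of type $BC$ with discrete spectrum is due to Honda, Oda and Shimeno \cite{HOS}. Zhang \cite{Zh} showed that the Heckman--Opdam transform sends Jacobi polynomials to polynomials of Wilson type, and the map $J$ in section \ref{sec:pol} is an algebraic counterpart of this.

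The proofs in \cite{G1} rest on Wronskians and asymptotic expansions, which we do not use. We start instead from the action on Wilson polynomials, which for $n=1$ is \cite[Thm.~6.7]{G1}. The kernel is first defined for large parameters by a series in Okounkov's interpolation polynomials \cite{Ok}. It is then continued by means of Bernstein's argument for separately analytic functions \cite{Be} and a half-step difference operator of the kind used by Rains \cite{Ra}. The measures come from a residue calculus modelled on \cite{S1}. For type II we find a dense space of functions, each vanishing on all but finitely many components of the measure, on which the transform is explicit.

Section \ref{sec:pol} treats the polynomials and section \ref{sec:fun} the kernel. In section \ref{sec:expl} we transform products of gamma functions, and in section \ref{sec:meas} we construct the measures. The two transforms are the subject of sections \ref{sec:I} and \ref{sec:II}.

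\medskip
\emph{Notations.} A sign $\pm$ in the argument of a function indicates the product over all choices of signs. We fix $n\ge1$ and $g>0$, and put $\rho_j=(n-j)g$ and $|x|=\sum_j|x_j|$. \emph{Invariant} means invariant under the group $W$ of signed permutations, and $\cP$ is the algebra of invariant polynomials. Partitions have at most $n$ parts, and $[c]_\mu=\prod_j(c+\rho_j)_{\mu_j}$. For $a=(a_1,\dots,a_4)$ we put
\[
\si=\hf(a_1+a_2+a_3+a_4),\qquad \si'=\si+(n-1)g,\qquad \tilde a_r=\si-a_r .
\]
A tilde on any object means that the parameters are replaced by their duals. Our $a$ corresponds to $(a,b,c,1-d)$ in \cite{G1}. Further,
\[
\ga_e(x)=\prod_j\Ga(e\pm ix_j),\qquad \Ga_a=\ga_{a_1}\ga_{a_2}\ga_{a_3}\ga_{a_4},\qquad \delta(x)=\prod_jx_j\prod_{j<k}(x_j^2-x_k^2).
\]
We define $w_0$ by $M=\Ga_aw_0$, and put $w=\ga_{a_1}\ga_{a_2}\ga_{a_3}w_0$. On $\R^m$ we use $d_*x=dx/((4\pi)^mm!)$.

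The tube $\{|\Im x_j|\le R\text{ for all }j\}$ is denoted by $T_R$. A function has \emph{growth rate} $\alpha$ on a set if it is $O(e^{(\alpha+\eps)|x|})$ there for every $\eps>0$. By Stirling's formula, $\ga_e$ has growth rate $-\pi$ on a tube without poles, $\ga_e^{-1}$ has growth rate $\pi$ on every tube, and $w_0/\delta^2$ has growth rate $2\pi$ on $\R^n$.

\section{Multivariable Wilson polynomials}\label{sec:pol}
In this section we state the known results that we need, and we define the transform on polynomials.

\subsection{Interpolation polynomials and Jacobi polynomials}
Let $P_\mu(y)=\sum_T\psi_T\prod_{(j,m)\in\mu}y_{T(j,m)}$ be the monic Jack polynomial with parameter $1/g$. The sum is over the reverse tableaux of shape $\mu$ with entries in $\{1,\dots,n\}$, and $\psi_T>0$. The value $P_\mu(1^n)$ grows polynomially in $\mu$. The interpolation polynomials \cite{Ok}, \cite[\S7]{Ko} are
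\begin{equation}\label{eq:tab}
I_\mu(x;s)=\sum_T\psi_T\prod_{(j,m)\in\mu}\Big(x_{T(j,m)}^2+\big(s+m-1+(n+1-j-T(j,m))g\big)^2\Big).
\end{equation}
They lie in $\cP$ and have highest homogeneous part $P_\mu(x^2)$. Put $\xi_\nu(s)=i(s+\rho_j+\nu_j)_{j=1}^n$. Then $I_\mu(\xi_\nu(s);s)$ is a polynomial in $s$ of degree at most $|\mu|$, and it vanishes unless $\mu\subseteq\nu$. For $\mu=\nu$ it has degree exactly $|\nu|$ and no zeros in $s>-\hf$. Moreover
\begin{equation}\label{eq:shift}
I_{\mu+1^n}(x;s)=\prod_j(s^2+x_j^2)\,I_\mu(x;s+1).
\end{equation}
Define
\begin{gather*}
\Theta(y)=\frac{\Ga(y+g)\Ga(y+1-g)}{\Ga(y)\Ga(y+1)},\qquad
\eta_\mu=\prod_j\Ga(1+\rho_j+\mu_j)\prod_{j<k}\Theta(\rho_j-\rho_k+\mu_j-\mu_k),\\
\kappa_\mu=\frac{\eta_\mu}{\eta_0},\qquad b_{\nu\mu}(s)=\frac{\kappa_\nu\,I_\mu(\xi_\nu(s);s)}{\kappa_\mu\,I_\nu(\xi_\nu(s);s)}.
\end{gather*}
The function $\Theta$ lies between two positive constants on $[g,\infty)$.

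Let $p_\nu^{A,B}$ be the monic Jacobi polynomials for the weight $\prod_jy_j^{A-1}(1-y_j)^{B-1}\prod_{j<k}|y_j-y_k|^{2g}$ on $[0,1]^n$. Their binomial formula \cite[Prop.~2.3]{OO}, \cite[Thm.~9.1]{Ko} is
\begin{equation}\label{eq:jac}
p_\nu^{A,B}(y)=\sum_{\mu\subseteq\nu}b_{\nu\mu}(s)\frac{[A]_\nu}{[A]_\mu}P_\mu(y),\qquad s=\hf(A+B-1).
\end{equation}
Evaluating $p_\nu^{A,B}(y)=(-1)^{|\nu|}p_\nu^{B,A}(1-y)$ at $y=1^n$ gives the rational identity
\begin{equation}\label{eq:CV}
\sum_{\mu\subseteq\nu}\frac{I_\mu(\xi_\nu(s);s)P_\mu(1^n)}{\kappa_\mu[c]_\mu}=(-1)^{|\nu|}\frac{[2s+1-c]_\nu}{[c]_\nu}.
\end{equation}
By Kadell's integral \cite{Ka}, the mean of $P_\mu(1-y)$ for the normalized Jacobi weight equals $P_\mu(1^n)[B]_\mu/[A+B+(n-1)g]_\mu$.

\subsection{Wilson polynomials}
Let all $a_r$ be positive. The monic Wilson polynomials $R_\nu=R_\nu(\cdot;a)$ form a basis of $\cP$, are symmetric in the $a_r$, and satisfy $\int R_\mu R_\nu M\dx=h_\nu\delta_{\mu\nu}$. With $y_j=\si-\hf+\rho_j+\nu_j$,
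\begin{equation}\label{eq:norm}
h_\nu=\eta_\nu\prod_j\frac{\Ga(2\si-1+\rho_j+\nu_j)\prod_{r<r'}\Ga(a_r+a_{r'}+\rho_j+\nu_j)}{\Ga(2y_j)\Ga(2y_j+1)}\prod_{j<k}\Theta(y_j+y_k).
\end{equation}
See \cite[\S7]{vD}; the restriction on the parameters made there was removed in \cite{Sa}, see also \cite{G4}. In particular we have Gustafson's integral
\[
h_0=\eta_0\prod_j\frac{\prod_{r<r'}\Ga(a_r+a_{r'}+\rho_j)}{\Ga(2\si+(n-1)g+\rho_j)}.
\]
The limit $q\to1$ of Okounkov's binomial formula \cite[Thm.~7.1]{Ok} is
\begin{equation}\label{eq:bin}
R_\nu(x)=\sum_{\mu\subseteq\nu}b_{\nu\mu}(\si-\hf)\prod_{r=2}^4\frac{[a_1+a_r]_\nu}{[a_1+a_r]_\mu}\,I_\mu(x;a_1).
\end{equation}
The limits of the polynomials and the evaluation formulas which enter here are in \cite[\S4]{vD} and \cite[\S\S4, 5, 7]{Ko}.

Let $\cP_1$ be the span of $1$ and the elementary symmetric functions of $x_1^2,\dots,x_n^2$. By \cite[\S5]{vD} there is an algebra homomorphism $p\mapsto D_p$ from $\cP$ to the invariant difference operators with
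\[
D_pR_\nu=p\big(\xi_\nu(\si-\hf)\big)R_\nu .
\]
For $p\in\cP_1$ the operator has the form
\begin{equation}\label{eq:D}
(D_pf)(x)=\frac1{\Delta(x)}\sum_{\epsilon\in\{0,\pm1\}^n}A_{p,\epsilon}(x;a)\prod_{j:\,\epsilon_j\ne0}\ \prod_{r=1}^4(a_r+i\epsilon_jx_j)\ f(x-i\epsilon).
\end{equation}
Here the $A_{p,\epsilon}$ are polynomials in $(x,a)$, and $\Delta$ is the product of $\delta$ and of the linear forms $2x_j\pm i$ and $x_j\pm x_k\pm i$, $j<k$.

\subsection{The transform on polynomials}
Let $J$ be the linear map sending $P_\mu(y)$ to $I_\mu(x;a_1)/([a_1+a_2]_\mu[a_1+a_3]_\mu)$. Put
\[
S_\mu(x;a_1,a_2,a_3)=[a_1+a_2]_\mu[a_1+a_3]_\mu\,J\big(P_\mu(1-y)\big),\qquad \Pi_\mu=\prod_{r<r'\le3}[a_r+a_{r'}]_\mu .
\]
The expansion of $P_\mu(1-y)$ in Jack polynomials involves only partitions contained in $\mu$. So $S_\mu$ is polynomial in the parameters, with highest homogeneous part $P_\mu(-x^2)$.

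Formulas \eqref{eq:jac} and \eqref{eq:bin} say that $R_\nu=[a_1+a_2]_\nu[a_1+a_3]_\nu\,J(p_\nu^{a_1+a_4,\,a_2+a_3})$. Expanding the Jacobi polynomial at $y=1^n$ we obtain
\begin{equation}\label{eq:bin2}
(-1)^{|\nu|}R_\nu=\sum_{\mu\subseteq\nu}b_{\nu\mu}(\si-\hf)\frac{\Pi_\nu}{\Pi_\mu}S_\mu .
\end{equation}

\begin{lem}\label{lem:S}
For positive parameters,
\begin{gather}
\int S_\mu S_\nu\,w\dx=k_\mu\delta_{\mu\nu},\qquad k_\mu=\eta_\mu\prod_j\prod_{r<r'\le3}\Ga(a_r+a_{r'}+\rho_j+\mu_j)=k_0\kappa_\mu\Pi_\mu,\label{eq:Sorth}\\
\int S_\mu M\dx=h_0\,\frac{P_\mu(1^n)\,\Pi_\mu}{[2\si+(n-1)g]_\mu}.\label{eq:Smom}
\end{gather}
\end{lem}
\begin{proof}
Let $a_4\to\infty$. Since $b_{\nu\mu}(s)=O(s^{|\mu|-|\nu|})$, we get $(-1)^{|\nu|}R_\nu\to S_\nu$ from \eqref{eq:bin2}. Also $\ga_{a_4}/\Ga(a_4)^{2n}$ tends to $1$ and is bounded by $1$ on $\R^n$. So \eqref{eq:Sorth} is the limit of \eqref{eq:norm}.

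The map $J$ sends $1$ to $1$, and the other Jacobi polynomials to multiples of the non-constant Wilson polynomials. Hence $h_0^{-1}\int J(f)M\dx$ is the mean of $f$ for the Jacobi weight, and Kadell's integral gives \eqref{eq:Smom}.
\end{proof}

By \eqref{eq:Smom} the functional $E(p)=\int pM\dx$ on $\cP$ extends meromorphically in $a$. It is regular as long as no sum $a_r+a_{r'}$, $r\neq r'$, lies in $(-\infty,0]$.

We define a linear bijection $\cF=\cF_a$ of $\cP$ by
\[
\cF S_\mu(\cdot;a_1,a_2,a_3)=I_\mu(\cdot;\tilde a_4).
\]
Its matrix entries in the monomial basis are real polynomials in $a$.

\begin{prop}\label{prop:F}
The map $\cF$ is symmetric in $a_1,\dots,a_4$. It satisfies $\cF1=1$, $\tilde\cF\cF=\mathrm{id}$ and $\tilde E(\cF p\cdot\cF q)=E(pq)$. If all $a_r$ and $\tilde a_r$ are positive, then $\cF R_\nu=(-1)^{|\nu|}\tilde R_\nu$.
\end{prop}
\begin{proof}
We have $\tilde\si=\si$, and $\tilde a_4+\tilde a_r$ is the sum of the two parameters other than $a_4$ and $a_r$. Write \eqref{eq:bin} for $\tilde R_\nu$, with $\tilde a_4$ in the role of $a_1$, and compare with \eqref{eq:bin2}. This proves the last statement. Since $\tilde h_\nu=h_\nu$, the others follow on an open set of real parameters, and hence identically.
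\end{proof}

\section{Multivariable Wilson functions}\label{sec:fun}
\subsection{Three lemmas}
\begin{lem}\label{lem:mom}
Let $m$ be a complex measure on $\{x\in\C^n: x_j^2\in[-c,\infty)\}/W$ with $\int e^{\eps|x|}d|m|<\infty$ for some $\eps>0$. If $m$ annihilates $\cP$, then $m=0$.
\end{lem}
\begin{proof}
In the coordinates $u_j=\pm(x_j^2+c)^{1/2}$, $m$ becomes an invariant measure on $\R^n$ all of whose moments vanish. Its Fourier transform is holomorphic near $\R^n$ and has zero Taylor series at the origin.
\end{proof}

Put $\|f\|_\beta=\sup_{T_1}|f(x)|e^{-\beta|x|}$.

\begin{lem}\label{lem:app}
Let $f$ be invariant and holomorphic near $T_2$, with growth rate $\alpha\ge0$ on $T_2$. For $\beta>\alpha$, $f$ is a $\|\cdot\|_\beta$-limit of elements of $\cP$.
\end{lem}
\begin{proof}
The map $\zeta\mapsto e^{i\zeta\cdot x}$ is holomorphic for this norm on $|\Im\zeta_j|<\beta$, and its Taylor coefficients at $0$ are polynomials. So all its values lie in the closure of the polynomials. The function $f$ is the limit of $fe^{-\eps\sum x_j^2}$ as $\eps\downarrow0$. The Fourier transform of the latter is $O(e^{-2|\zeta|})$, while $\|e^{i\zeta\cdot x}\|_\beta\le e^{|\zeta|}$ for real $\zeta$. So the Fourier inversion integral converges in norm. Finally, average over $W$.
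\end{proof}

\begin{lem}\label{lem:div}
For each polynomial $d\ne0$ there is a constant $c$ such that $|f(x)|\le c\sup_{|x'-x|\le c}|d(x')f(x')|$ for all entire $f$ and all $x$.
\end{lem}
\begin{proof}
Choose $v$ so that the highest homogeneous part of $d$, of degree $k$, does not vanish at $v$. The leading coefficient of $z\mapsto d(x+zv)$ is then independent of $x$. One of the circles $|z|=2,4,\dots,2k+2$ has distance at least $1$ from all zeros. Apply the maximum principle on this circle.
\end{proof}

\subsection{The difference operators}
Let $D'_p$ be the operator $D_p$ with parameters $(a_1,a_2,a_3,1-a_4)$, and put
\[
L_p=\ga_{a_4}^{-1}\circ D'_p\circ\ga_{a_4}=\ga_{1-a_4}\circ D'_p\circ\ga_{1-a_4}^{-1}.
\]
The two expressions agree because $\ga_e\ga_{1-e}=\prod_j\pi^2/\sin\pi(e\pm ix_j)$ has period $i$ in each variable. For $p\in\cP_1$, $L_p$ arises from the expression \eqref{eq:D} for $D'_p$ by changing each displayed factor $1-a_4+i\epsilon_jx_j$ into $-(a_4+i\epsilon_jx_j)$. As $|\Delta/\delta|\ge1$ on $\R^n$, we have for $p\in\cP_1$ and $X=D_p$, $D'_p$ or $L_p$,
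\begin{equation}\label{eq:cont}
|(Xf)(x)|\,w_0(x)\le c_\eps\|f\|_\beta\,e^{(\beta+2\pi+\eps)|x|},\qquad x\in\R^n.
\end{equation}
Put $\la_\nu=\xi_\nu(\tilde a_4)$ and
\begin{equation}\label{eq:Q}
Q_\nu=\sum_{\mu\subseteq\nu}\frac{I_\mu(\la_\nu;\tilde a_4)}{k_\mu}S_\mu
=\frac{(-1)^{|\nu|}I_\nu(\la_\nu;\tilde a_4)}{k_\nu}R_\nu(\cdot;a_1,a_2,a_3,1-a_4).
\end{equation}
The second equality is \eqref{eq:bin2}. It shows that $D'_pQ_\nu=p(\la_\nu)Q_\nu$, first for positive $a_1,a_2,a_3,1-a_4$ and then identically.

\begin{prop}\label{prop:L}
Let $p,q\in\cP$.
\begin{enumerate}
\item $L_p$ preserves $\cP$.
\item There are $k\ge0$ and $q_e\in\cP$, polynomial in $(a,e)$, such that $L_p(q\ga_e)=q_e\ga_{e-k}$ and $L_p(q\ga_{1-e}^{-1})=q_e\ga_{1-e+k}^{-1}$. For $p\in\cP_1$ one can take $k=1$.
\item $\cF L_pq=p\,\cF q$ and $\cF(pq)=\tilde L_p\cF q$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to take $p\in\cP_1$. The operator $D'_p$ preserves $\cP$. By Taylor approximation and Lemma \ref{lem:div} it also preserves invariant entire functions. Thus $\ga_{1-a_4}^{-1}L_pq$ is entire, while $\Delta L_pq$ is a polynomial in $(x,a)$. For generic $a_4$ the function $\ga_{1-a_4}^{-1}$ does not vanish identically on any hyperplane of $\Delta$. Hence $L_pq$ is a polynomial, for generic and then for all parameters. This proves (1), and so $L_p$ preserves invariant entire functions as well.

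In (2), the first equation with $k=1$ defines $q_e$ as a polynomial divided by $\Delta$. The second equation follows from the periodicity of $\ga_e\ga_{1-e}=\ga_{e-1}\ga_{2-e}$. It shows that $q_e\ga_{2-e}^{-1}$ is entire, and we conclude as before.

For (3) we may assume that $a_1,a_2,a_3$ and $d=1-a_4$ are positive. By \eqref{eq:Sorth} we have $(\cF q)(\la_\nu)=\int qQ_\nu w\dx$. The operator $D'_p$ is symmetric on $\cP$ for the weight $\ga_dw$, which has growth rate $-2\pi$. By \eqref{eq:cont} and Lemma \ref{lem:app}, symmetry persists when one of the two functions is $q\ga_d^{-1}$. Therefore
\[
(\cF L_pq)(\la_\nu)=\int D'_p(q\ga_d^{-1})\,Q_\nu\,\ga_dw\dx=\int q\,(D'_pQ_\nu)\,w\dx=p(\la_\nu)(\cF q)(\la_\nu).
\]
The points $\la_\nu$ are Zariski dense, so the first identity holds. The second follows from the dual of the first and $\tilde\cF=\cF^{-1}$.
\end{proof}

We also need an operator with half steps. For $b\in\C^3$ put
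\begin{gather*}
(U_bf)(x)=\sum_{\epsilon\in\{\pm1\}^n}c(\epsilon x)\prod_j\prod_{r=1}^3(b_r+i\epsilon_jx_j)\,f(x-\tfrac i2\epsilon),\\
c(x)=\prod_j\frac1{2ix_j}\prod_{j<k}\frac{g+ix_j+ix_k}{ix_j+ix_k}.
\end{gather*}
If $f$ is invariant and entire, then $\delta U_bf$ is anti-invariant and entire. So $U_b$ preserves invariant entire functions, and it preserves $\cP$.

\begin{lem}\label{lem:U}
We have $U_bS_\mu(\cdot;b+\hf)=S_{\mu+1^n}(\cdot;b)$. Consequently, with $e_4=(0,0,0,1)$,
\[
\cF_a\Big(\prod_j(a_4^2+x_j^2)\,p\Big)=U_{(\tilde a_1,\tilde a_2,\tilde a_3)}\cF_{a+e_4}p,\qquad p\in\cP .
\]
\end{lem}
\begin{proof}
We may take $b_r>0$. On highest homogeneous parts $U_b$ is multiplication by $\prod_j(-x_j^2)$. So it suffices to show that $U_bS_\mu(\cdot;b+\hf)$ is orthogonal, for $w(\cdot;b)$, to all $q\in\cP$ of degree less than $2|\mu|+2n$.

Let $U^0$ be the operator $U_b$ without the factors $b_r+i\epsilon_jx_j$. With $x'=x-\frac i2(1,\dots,1)$, the functional equation of the gamma function gives
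\[
c(x)\prod_{j,r}(b_r+ix_j)\,w(x;b)=c(-x')\,w(x';b+\hf).
\]
This function has no poles when all $\Im x_j$ are equal and lie in $[0,\hf]$. Shifting the contour in this direction and using invariance, we get
\[
\int(U_bf)\,q\,w(\cdot;b)\dx=\int f\,(U^0q)\,w(\cdot;b+\hf)\dx.
\]
Now $\delta(x)(U^0q)(x)$ is a multiple of the part of
\[
\prod_{j<k}\Big(\big(x_j-\tfrac{ig}2\big)^2-\big(x_k-\tfrac{ig}2\big)^2\Big)\,q(x_1-\tfrac i2,\dots,x_n-\tfrac i2)
\]
that is odd in every variable. This expression is a sum of products of one-variable polynomials of even degree, so taking the odd part lowers the degree by at least $n$. Hence $\deg U^0q\le\deg q-2n<2|\mu|$, which proves the orthogonality.

By Proposition \ref{prop:F}, $\cF_aI_\mu(\cdot;a_4)=S_\mu(\cdot;\tilde a_1,\tilde a_2,\tilde a_3)$. So the second statement follows from the first and \eqref{eq:shift}, on the basis $p=I_\mu(\cdot;a_4+1)$.
\end{proof}

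\subsection{A series expansion}
Consider
\begin{equation}\label{eq:psi}
\psi_\la(x)=\sum_\mu\frac{I_\mu(\la;\tilde a_4)\,S_\mu(x;a_1,a_2,a_3)}{k_\mu}.
\end{equation}

\begin{lem}\label{lem:est}
There is $R_0=R_0(n,g)>0$ with the following property. Let $R\ge0$, and let $a$ range over a compact set on which $a_1,a_2,a_3\ge R_0$ and $\Re a_4\ge R_0(1+R)$. Then for $\eps>0$, $x\in T_R$ and $\la\in\C^n$, the terms of \eqref{eq:psi} are bounded by $c_\mu e^{(\pi/2+\eps)|x|+(\pi+\eps)|\la|}$, where $\sum_\mu c_\mu<\infty$.
\end{lem}
\begin{proof}
Below, $c_0$ denotes constants that depend only on $n$ and $g$. The constants $c>0$ may also depend on $\eps$, $R$ and the compact set.

Put $s=\tilde a_4$ and $\beta_m=|s+m-1|+ng+1$. Let $\ell_1\ge\dots\ge\ell_n$ be the numbers $|\la_j|$ in decreasing order. The entries in a column of a reverse tableau are distinct, so \eqref{eq:tab} gives
\[
|I_\mu(\la;s)|\le P_\mu(1^n)\prod_j\prod_{m=1}^{\mu_j}(\ell_j^2+\beta_m^2).
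\]
We have $\beta_m\ge1$ and $\beta_m=m+\Re s+ng+O(1/m)$. Hence $\prod_{m\le k}\beta_m\le c\,k!\,(1+k)^{\Re s+ng}$. Comparison with the product for $\sinh$ gives $\prod_{m\ge1}(1+\ell^2/\beta_m^2)\le ce^{(\pi+\eps)\ell}$. By \eqref{eq:Sorth},
\[
k_\mu\ge c\prod_j\mu_j!^4(1+\mu_j)^{2(a_1+a_2+a_3)-c_0}.
\]
Since $2s=a_1+a_2+a_3-a_4$, we find
\begin{equation}\label{eq:est1}
k_\mu^{-1/2}|I_\mu(\la;\tilde a_4)|\le c\,e^{(\pi+\eps)|\la|}\prod_j(1+\mu_j)^{c_0-\Re a_4}.
\end{equation}

The orthonormal polynomials $m_k$ for the weight $1/\cosh\pi u$ are Meixner--Pollaczek polynomials, with generating function $(1-iz)^{-1/2+iu}(1+iz)^{-1/2-iu}$, see \cite[\S9.7]{KLS}. Cauchy's estimate on $|z|=1-1/(k+2)$ gives
\[
|m_k(u)|\le c\,(k+2)^{1+2|\Im u|}e^{\pi|u|/2}
\]
for bounded $\Im u$. If $R_0$ is large, Stirling's formula gives $w\ge c\,\delta^2\prod_j(\cosh\pi x_j)^{-1}$ on $\R^n$. So $k_\mu^{-1/2}\delta S_\mu$, a polynomial of degree $2|\mu|+n^2$, has bounded norm for the product weight. Expand it in products of the $m_k$, apply the Cauchy--Schwarz inequality, and remove $\delta$ by Lemma \ref{lem:div}. This gives
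\[
k_\mu^{-1/2}|S_\mu(x)|\le c\,e^{\pi|x|/2}(1+|\mu|)^{c_0(1+R)},\qquad x\in T_R.
\]
Multiply by \eqref{eq:est1}, and take $R_0$ large compared with $c_0$.
\end{proof}

\subsection{The Wilson function}
\begin{thm}\label{thm:phi}
The function $\phi_\la(x;a)=\psi_\la(x)/\ga_{a_4}(x)$, defined for $x\in\R^n$ and $a\in(R_0,\infty)^4$, extends to an entire function of $(x,\la,a)\in\C^{2n+4}$. It is invariant in $x$ and in $\la$, and symmetric in $a_1,\dots,a_4$. Moreover:
\begin{enumerate}
\item $|\phi_\la(x)|\le c\,e^{(3\pi/2+\eps)|x|+(\pi+\eps)|\la|}$ for each $\eps>0$, uniformly for $x$ in a tube, $\la\in\C^n$ and $a$ in a compact set;
\item $\phi_\la(x)=\tilde\phi_x(\la)$, and $\overline{\phi_\la(x;a)}=\phi_{\bar\la}(\bar x;\bar a)$;
\item for $p\in\cP$ we have $L_p\phi_\la=p(\la)\phi_\la$ in the variable $x$, and $\tilde L_p\phi_\la(x)=p(x)\phi_\la(x)$ in the variable $\la$;
\item $\ga_{a_4}\phi_{\la_\nu}$ is the multiple $Q_\nu$ of a Wilson polynomial given in \eqref{eq:Q};
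\item if all $\Re a_r>0$, then $(\cF p)(\la)=\int p\,\phi_\la M\dx$ for $p\in\cP$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1.} Let $a\in(R_0,\infty)^4$ and $x\in\R^n$. Lemma \ref{lem:est} gives (1), and (4) is immediate. Since $\phi_\la M=\psi_\la w$, termwise integration and \eqref{eq:Sorth} give (5) for $p=S_\mu$, hence for all $p$.

By Lemma \ref{lem:mom}, a continuous invariant function of growth rate $3\pi/2$ is determined by its integrals against $pM$, $p\in\cP$. Therefore the symmetry of $\cF$ implies that $\phi$ is symmetric in $a$. In the same way Proposition \ref{prop:L}(3) implies the second equation in (3). As $M(x;a+e_4)=\prod_j(a_4^2+x_j^2)M(x;a)$, Lemma \ref{lem:U} implies
\begin{equation}\label{eq:contig}
\phi_\la(x;a)=U_{(\tilde a_1,\tilde a_2,\tilde a_3)}\,\phi_\la(x;a+e_4),
\end{equation}
where the operator acts in $\la$. By symmetry there is such a relation for each $a_r$.

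Suppose that also $\tilde a\in(R_0,\infty)^4$. Then the integrals of $\phi_\la(x)$ and $\tilde\phi_x(\la)$ against $p(x)q(\la)M(x)\tilde M(\la)$ are $\tilde E(q\,\cF p)$ and $E(p\,\tilde\cF q)$. These are equal by Proposition \ref{prop:F}. Two applications of Lemma \ref{lem:mom} give the duality in (2) for real $x,\la$.

\emph{Step 2.} Let $N$ be large and let $A=[N/2,3N/2]$. Consider the filled ellipse with foci at the endpoints of $A$ and major semi-axis $3N/4$. It lies in the half-plane $\Re a_r\ge N/4$. Fix $c_1>0$ so small that $R_0(1+c_1N)\le N/4$ for large $N$.

Let $x\in T_{c_1N}$. By Lemma \ref{lem:est} and symmetry, the continuous function $a\mapsto\phi_\la(x;a)$ on $A^4$ extends holomorphically to the ellipse in each variable separately. The extensions are bounded by $B=c\,e^{(3\pi/2+\eps)|x|+(\pi+\eps)|\la|}$. Put $\varrho=(3+\sqrt5)/2$. The Chebyshev coefficient of index $k\in\Z_{\ge0}^4$ of this function is at most $16B\varrho^{-k_r}$ for each $r$, hence at most $16B\varrho^{-|k|/4}$.

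So the Chebyshev series converges, with a bound $O(B)$, on the product of the four confocal ellipses of parameter $\varrho^{1/5}$. Its coefficients are holomorphic in $(x,\la)$. After decreasing $c_1$, independently of $N$, we obtain a holomorphic extension of $\phi$ satisfying (1) on
\[
\Omega_N=\{|a_r-N|<c_1N,\ |\Im x_j|<c_1N,\ \la\in\C^n\}.
\]
These sets are convex and stable under conjugation. By the identity theorem the extensions agree on overlaps, and \eqref{eq:contig} holds when both of its points lie in $\Omega_N$.

\emph{Step 3.} Fix a bounded set of parameters $a$ and a tube for $x$. For all large integers $N$, the parameters $a+(N,N,N,N)+[0,1]^4$ and this tube belong to $\Omega_N$. Define $\phi(\cdot;a)$ from $\phi(\cdot;a+(N,N,N,N))$ by applying \eqref{eq:contig} and its permutations $4N$ times, in a fixed cyclic order. By Step 2 the result is independent of large $N$. By Step 1 it agrees with the original function.

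The operators $U_b$ preserve holomorphy and invariance, and by Lemma \ref{lem:div} they preserve (1). We obtain an entire function satisfying (1). The identities of Step 1 and the conjugation rule extend by analytic continuation. The first equation in (3) follows from the second by duality.
\end{proof}

\begin{rem}
For $n=1$, $\phi_\la(x)$ is the Wilson function of \cite{G1}. Indeed, by \cite[Thm.~6.7]{G1} that function satisfies (5) when all $a_r,\tilde a_r>0$, and Lemma \ref{lem:mom} applies.
\end{rem}

\section{Explicit transformations}\label{sec:expl}
Put $K(e)=\prod_{j=1}^n\prod_{r=1}^4\Ga(e+a_r+\rho_j)$. For $n=1$, formula \eqref{eq:T1} below is contained in \cite[Thm.~6.5]{G1}.

\begin{prop}\label{prop:T}
If $\Re a_r>0$ for all $r$ and $\Re e>0$, then
\begin{equation}\label{eq:T1}
\int\phi_\la\,\ga_eM\dx=K(e)\,\ga_{e+\si'}^{-1}(\la).
\end{equation}
For $p\in\cP$ and $e$ sufficiently large,
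\begin{equation}\label{eq:T2}
\int\phi_\la\,(L_p\ga_e)M\dx=K(e)\,p(\la)\,\ga_{e+\si'}^{-1}(\la).
\end{equation}
\end{prop}
\begin{proof}
For \eqref{eq:T1} we may take $e>1$ and the $a_r$ real, large and generic, so that the $Q_\nu$ form a basis of $\cP$. Put $u=e+\si'$ and $c=u+\tilde a_4=a_1+a_2+a_3+e+(n-1)g$. Apply \eqref{eq:Smom} with parameters $(a_1,a_2,a_3,e)$, and then \eqref{eq:CV}. This gives
\begin{equation}\label{eq:nodes}
\int Q_\nu\,\ga_ew\dx=\prod_j\frac{\prod_{r\le3}\Ga(e+a_r+\rho_j)}{\Ga(c+\rho_j)}\cdot(-1)^{|\nu|}\frac{[2\tilde a_4+1-c]_\nu}{[c]_\nu}=K(e)\,\ga_u^{-1}(\la_\nu).
\end{equation}
Let $p(\la)=\prod_j((u-1)^2+\la_j^2)$. Then $p\in\cP_1$ and $p\,\ga_{u-1}=\ga_u$. By \eqref{eq:nodes} the functional
\[
f\mapsto\int\Big(\frac{\ga_e}{K(e)}D'_pf-\frac{\ga_{e-1}}{K(e-1)}f\Big)w\dx
\]
vanishes on every $Q_\nu$, hence on $\cP$. By \eqref{eq:cont} it is continuous for $\|\cdot\|_\beta$ if $\beta<2\pi$. The function $f=\ga_{a_4}\phi_\la$ is holomorphic near $T_2$ with growth rate $\pi/2$, so by Lemma \ref{lem:app} the functional vanishes on it. Since $D'_pf=p(\la)f$, this says that
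\[
\frac{\ga_{e+\si'}(\la)}{K(e)}\int\phi_\la\ga_eM\dx
\]
has period $1$ in $e$. As $e\to\infty$ we have $\ga_e/\Ga(e)^{2n}\to1$ boundedly on $\R^n$. Also $\Ga(e)^{2n}\ga_{e+\si'}(\la)/K(e)\to1$, because $\sum_{j,r}(a_r+\rho_j)=2n\si'$. So the periodic function tends to $(\cF1)(\la)=1$. This proves \eqref{eq:T1}.

Now let $p\in\cP_1$ be arbitrary. The functional $f\mapsto\int\phi_\la(L_pf-p(\la)f)M\dx$ vanishes on $\cP$, by Proposition \ref{prop:L}(3) and Theorem \ref{thm:phi}(5). It is continuous for $\|\cdot\|_\beta$ if $\beta<\pi/2$. So it vanishes on $\ga_e\cP$ for $e>2$. Iterating with Proposition \ref{prop:L}(2), we get \eqref{eq:T2} from \eqref{eq:T1}.
\end{proof}

\section{The measures}\label{sec:meas}
One family of positive measures serves for both transforms. Let $t\in\R$. A \emph{chain} of length $l$, $0\le l\le n$, is a sequence $v=(v_1,\dots,v_l)$ with
\[
v_1\in-t+\Z,\qquad v_j-v_{j+1}\in g+\Z_{\ge0},\qquad v_l>0 .
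\]
The empty chain is included. Put $\theta(y)=y\,\Ga(y+g)/\Ga(y+1-g)$. For $x\in\R^{n-l}$ define
\begin{equation}\label{eq:omega}
\omega_v(x)=\prod_{j=1}^l2v_j\prod_{j<k\le l}\theta(v_j\pm v_k)\ \prod_{j=1}^l\prod_{k=1}^{n-l}\theta(v_j\pm ix_k)\ \prod_{k=1}^{n-l}\frac{\pi^2}{\sin\pi(t+lg\pm ix_k)}\ w_0(x),
\end{equation}
where $w_0$ is taken in $n-l$ variables. Both $v_j+v_k$ and $v_j-v_k$ are at least $g$, so $\omega_v>0$ almost everywhere. We define the measure $d\omega_t$ on $\C^n/W$ by
\[
\int f\,d\omega_t=\sum_v\int_{\R^{n-l}}f(iv,x)\,\omega_v(x)\dx .
\]
It depends only on $t$ modulo $\Z$. Each $\omega_v$ has growth rate $0$.

For $b\in t+\Z$ the function $\ga_{1-b}^{-1}$ vanishes on the components with $v_1>-b$. For $b\le0$ it is positive on the finitely many other components. We write $\langle f\rangle_b$ for the integral of $f\ga_{1-b}^{-1}$ against $d\omega_b$ over the empty chain and the chains with $v_1\le-b$.

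\begin{lem}\label{lem:res}
Let $f_b(x)$ be invariant in $x$ and holomorphic for $\Re b>-R$, $x\in T_R$. Suppose that it has a growth rate less than $-\pi$, locally uniformly in $b$. Then $\int f_b\ga_bw_0\dx$ continues analytically from $\Re b>0$ to the half-plane $\Re b>-R$ with a discrete set of real points removed. At the other real points the continuation equals $\langle f_b\rangle_b$. The function $b\mapsto\langle f_b\rangle_b$ is continuous on $(-R,\infty)$.
\end{lem}
\begin{proof}
For complex $b$, consider chains with $v_1\in-b-\Z_{\ge0}$ and $v_j-v_{j+1}\in g+\Z_{\ge0}$. Define $\omega_v$ by \eqref{eq:omega} with $t=b$, and let $H_v(x)=(f_b\ga_{1-b}^{-1})(iv,x)\,\omega_v(x)$. Let $Z(b)$ be the finite sum of the integrals $\int H_v\dx$ over the empty chain and the chains with $\Re v_l>0$. For $\Re b>0$ only the empty chain occurs, and $Z(b)$ is the given integral.

Put $c_v=b$ if $l=0$, and $c_v=g-v_l$ otherwise. In a neighbourhood of the real space, $H_v$ has poles only on the hyperplanes $ix_k=\pm(c_v+m)$, $m\in\Z_{\ge0}$. Indeed, the other zeros of the sines in \eqref{eq:omega} are cancelled by zeros of $\ga_{1-b}^{-1}$ if $l=0$, and by zeros of $\theta(v_l\pm ix_k)$ if $l>0$. The numbers $-(c_v+m)$ are exactly the possible next entries $v_{l+1}$ of the chain.

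So $Z$ is holomorphic away from a discrete set of vertical lines. On such a line some numbers $v_{l+1}$ are purely imaginary. Let $b$ cross the line from right to left, with $\Im b\ne0$. The poles that meet the real axis are then simple.

To continue $\int H_v\dx$, replace $\R$ in each variable by $\R$ together with small circles around the two poles. Terms with a residue in two or more variables vanish, since $w_0$ is zero on $x_k=\pm x_{k'}$. The $2(n-l)$ terms with one residue are equal. With the normalization of $d_*x$, their sum is the integral over the remaining variables of the residue of $H_v$ at $z=v_{l+1}$, taken with respect to $z=ix_1$.

To compute this residue, put $\beta=b+lg$, so that $v_{l+1}\in-\beta+\Z$. The reflection formula gives
\[
\frac{\Ga(g\pm y)}{\Ga(\pm y)}=\theta(y)\frac{\sin\pi y}{\sin\pi(y-g)},\qquad
\operatorname*{Res}_{z=v_{l+1}}\frac{\pi^2}{\Ga(\pm2z)\sin\pi(\beta\pm z)}=2v_{l+1}.
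\]
Use the first formula with $y=v_{l+1}\pm ix_k$. It produces the factor $\theta(v_{l+1}\pm ix_k)$, and it turns the denominator $\sin\pi(\beta\pm ix_k)$ into $\sin\pi(\beta+g\pm ix_k)$. So the residue is exactly $H_{(v,v_{l+1})}$. This is the term that enters $Z$ to the left of the line. It has no pole near the real space at the moment of crossing, because $\Re(g-v_{l+1})=g>0$ there. Hence $Z$ continues analytically across the line.

It remains to check continuity at the real points of the lines. A term that appears there contains the factor $2v_l$, which tends to $0$. All integrands are dominated, since $w_0$ is divisible by $\prod x_k^2$ and $x^2/|\sin\pi(\beta+ix)|^2$ is bounded uniformly in real $\beta$.
\end{proof}

\begin{prop}\label{prop:Tb}
Let $b\in\R$, and suppose that $\Re a_r>0$ and $a_r+b+\rho_j\notin\Z$ for all $r,j$. Then for $p\in\cP$,
\begin{align}
\int\phi_\la\,p\,\ga_{1-b}^{-1}\,\Ga_a\,d\omega_b&=K(b)\,\big(\tilde L_p\ga_{b+\si'}^{-1}\big)(\la),\label{eq:Tb1}\\
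\int\phi_\la\,\big(L_p\ga_{1-b}^{-1}\big)\,\Ga_a\,d\omega_b&=K(b)\,p(\la)\,\ga_{b+\si'}^{-1}(\la).\label{eq:Tb2}
\end{align}
\end{prop}
\begin{proof}
Write $L_p\ga_e=q_e\ga_{e-k}$ as in Proposition \ref{prop:L}(2). First let $\Re a_r>R>|b|+k$ for all $r$. Lemma \ref{lem:res} with $f=\phi_\la\Ga_a$ continues \eqref{eq:T1} in $e$, and gives \eqref{eq:Tb1} for $p=1$. Applying $\tilde L_p$ in $\la$ gives the general case.

Next apply Lemma \ref{lem:res} with parameter $e-k$ to $q_e\phi_\la\Ga_a$. This continues \eqref{eq:T2} and gives \eqref{eq:Tb2}, because $q_b\ga_{1-b+k}^{-1}=L_p\ga_{1-b}^{-1}$.

For fixed $b$ only finitely many components contribute. Both sides are therefore holomorphic in $a$ on the connected set described in the statement, and the identities extend to it.
\end{proof}

\section{The Wilson function transform: type I}\label{sec:I}
Let $V$ be the set of $a\in\C^4$ such that the non-real $a_r$ occur in conjugate pairs with positive real part, and $a_r+a_{r'}\notin(-\infty,0]$ for $r\ne r'$. This is the domain of \cite{G1}. It is stable under $a\mapsto\tilde a$.

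If all $\Re a_r>0$, we put $dm=M\,d_*x$. Otherwise exactly one parameter, say $a_1$, lies in $(-\infty,0]$, and we define
\[
\int f\,dm=\langle f\,\ga_{a_2}\ga_{a_3}\ga_{a_4}\rangle_{a_1}.
\]
The $n$-dimensional part of this measure is again $M\,d_*x$. Its other components are given by
\[
x_j=i\big(a_1+(j-1)g+k_j\big)\quad(j\le l),\qquad 0\le k_1\le\dots\le k_l,\qquad a_1+(l-1)g+k_l<0,
\]
with integers $k_j$ and with $x_{l+1},\dots,x_n$ real. The measure is positive: non-real parameters come in conjugate pairs, and a real $a_r$, $r\ne1$, satisfies $a_r>-a_1\ge v_j$.

Let $\cM=L^2(dm)$. By Theorem \ref{thm:phi}(2), $\phi_\la(x)$ is real for $x$ and $\la$ in the supports of $dm$ and $d\tilde m$.

\begin{prop}\label{prop:I}
For $a\in V$ and $p\in\cP$ we have $\int p\,dm=E(p)$ and $\int p\,\phi_\la\,dm=(\cF p)(\la)$.
\end{prop}
\begin{proof}
Only the case $a_1\le0$ needs proof. If $\Re a_r>R>-a_1$ for $r=2,3,4$, both identities follow from Lemma \ref{lem:res} with $b=a_1$ and Theorem \ref{thm:phi}(5). For fixed $a_1$, both sides are holomorphic in $a_2,a_3,a_4$ on the connected set $\Re a_r>0$, $a_r\notin(0,-a_1]$. So the identities hold there as well.
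\end{proof}

\begin{thm}\label{thm:I}
Let $n\ge1$, $g>0$ and $a\in V$. The transform
\[
(\cF f)(\la)=\int f(x)\,\phi_\la(x)\,dm(x),
\]
defined for compactly supported $f\in\cM$, extends to a unitary operator $\cF:\cM\to\tilde\cM$ with inverse $\tilde\cF$. For $p\in\cP$ with real coefficients, $L_p$ is essentially self-adjoint on $\cP\subset\cM$, and $\cF$ carries its closure to multiplication by $p(\la)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:mom}, $\cP$ is dense in $\cM$ and in $\tilde\cM$. For $a\in V$ the map $\cF$ on $\cP$ has a real matrix, being symmetric in $a$. By Propositions \ref{prop:F} and \ref{prop:I} it is an isometric bijection. So it extends to a unitary operator, with inverse $\tilde\cF$.

Let $f$ have compact support, and put $u(\la)=\int f\phi_\la\,dm$. This function has growth rate $\pi$. For $q\in\cP$, Fubini's theorem, duality and Proposition \ref{prop:I} give
\[
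\int uq\,d\tilde m=\int f\,\tilde\cF q\,dm=\int(\cF f)\,q\,d\tilde m.
\]
Lemma \ref{lem:mom} applied to $(u-\cF f)\,d\tilde m$ shows that $u=\cF f$.

Finally, $\cF L_p=p\,\cF$ on $\cP$. By Lemma \ref{lem:mom}, $\cP$ is dense in $L^2((1+p^2)d\tilde m)$, so it is a core for multiplication by $p$.
\end{proof}

\section{The Wilson function transform: type II}\label{sec:II}
Let $V^+$ be the set of $(a,t)\in\C^4\times\R$ such that $\Re a_r>0$ and $\Re\tilde a_r>0$ for all $r$, and such that each of the pairs $(a_1,a_2)$ and $(a_3,a_4)$ is of one of the following kinds:
\begin{itemize}
\item a non-real conjugate pair;
\item a pair of real numbers for which, for each $j$, the two numbers $a_r+t+\rho_j$ lie in the same component of $\R\setminus\Z$.
\end{itemize}
For two conjugate pairs the condition $\Re\tilde a_r>0$ is automatic. Put $\tilde t=1-\si'-t$. Then
\begin{equation}\label{eq:refl}
\tilde a_r+\tilde t+\rho_j=1-(a_r+t+\rho_{n+1-j}).
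\end{equation}
Hence $(a,t)\mapsto(\tilde a,\tilde t)$ is an involution of $V^+$. It fixes the positive constant
\[
C=\Big(\prod_{j=1}^n\prod_{r=1}^4\sin\pi(a_r+t+\rho_j)\Big)^{1/2}.
\]
We define
\[
dh=C\pi^{-2n}\,\Ga_a\,d\omega_t,\qquad \cH=L^2(dh).
\]
The $n$-dimensional part of $dh$ is $CM(x)\,d_*x/\prod_j\sin\pi(t\pm ix_j)$. On each component the density has growth rate $-4\pi$.

The measure is positive. Indeed, $a_r-v_j\in a_r+t+(j-1)g+\Z$, so the two factors $\Ga(a_r-v_j)$ belonging to a pair are either conjugate, or real and of the same sign. The kernel $\phi_\la(x)$ is real on the supports of $dh$ and $d\tilde h$.

Put
\[
\cV=\bigcup_{b\in t+\Z}\ga_{1-b}^{-1}\,\cP .
\]
The union increases as $b$ decreases, so $\cV$ is a vector space. It is stable under multiplication by $\cP$, and under the operators $L_p$ by Proposition \ref{prop:L}(2). Each element of $\cV$ has growth rate $\pi$ and vanishes on all but finitely many components. So $\cV\subset\cH$, and for $f\in\cV$ the integral
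\begin{equation}\label{eq:G}
(\cG f)(\la)=\int f(x)\,\phi_\la(x)\,dh(x)
\end{equation}
converges absolutely for all $\la\in\C^n$.

\begin{prop}\label{prop:II}
The operator $\cG$ maps $\cV$ into $\tilde\cV$, and $\tilde\cG\cG f=f$ for $f\in\cV$.
\end{prop}
\begin{proof}
Let $f=p\,\ga_{1-b}^{-1}$, and put $\tilde b=1-\si'-b\in\tilde t+\Z$. By \eqref{eq:Tb1},
\[
\cG f=C\pi^{-2n}K(b)\,\tilde L_p\ga_{1-\tilde b}^{-1}\in\tilde\cV .
\]
Now apply \eqref{eq:Tb2} with dual parameters. Since $\tilde b+\si'=1-b$, this gives
\[
\tilde\cG\cG f=C^2\pi^{-4n}K(b)\tilde K(\tilde b)\,f.
\]
By \eqref{eq:refl} and the reflection formula,
\[
K(b)\tilde K(\tilde b)=\prod_{j,r}\frac{\pi}{\sin\pi(a_r+b+\rho_j)}=\frac{\pi^{4n}}{C^{2}}.
\]
In the last step the $4n$ signs $(-1)^{b-t}$ cancel.
\end{proof}

\begin{thm}\label{thm:II}
Let $n\ge1$, $g>0$ and $(a,t)\in V^+$. The transform \eqref{eq:G}, defined for compactly supported $f\in\cH$, extends to a unitary operator $\cG:\cH\to\tilde\cH$ with inverse $\tilde\cG$. For $p\in\cP$ with real coefficients, $L_p$ is essentially self-adjoint on $\cV$, and $\cG$ carries its closure to multiplication by $p(\la)$.
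\end{thm}
\begin{proof}
Suppose that $u\in\cH$ is orthogonal to $\cV$. For negative $b\in t+\Z$, Lemma \ref{lem:mom} applies to the measure $\bar u\,\ga_{1-b}^{-1}dh$. It shows that $u$ vanishes on the $n$-dimensional component and on all components with $v_1\le-b$. Letting $b\to-\infty$ we see that $\cV$ is dense.

Let $f\in\cV$. The measures $f\,dh$ and $(\cG f)\,d\tilde h$ live on finitely many components, with densities of growth rate $-3\pi$. By Theorem \ref{thm:phi}(1) we may apply Fubini's theorem. As $\phi$ is real and self-dual,
\[
\int|\cG f|^2\,d\tilde h=\int\bar f\cdot\tilde\cG\cG f\,dh=\int|f|^2\,dh .
\]
By Proposition \ref{prop:II} and its dual, $\cG:\cV\to\tilde\cV$ is a bijection. So it extends to a unitary operator with inverse $\tilde\cG$.

Now let $f\in\cH$ have compact support, and put $u(\la)=\int f\phi_\la\,dh$. For $q\in\tilde\cV$, Fubini's theorem gives
\[
\int uq\,d\tilde h=\int f\,\tilde\cG q\,dh=\int(\cG f)\,q\,d\tilde h.
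\]
Since $u$ has growth rate $\pi$, the argument of the first paragraph applies to $u-\cG f$. So $u=\cG f$.

For $q\in\tilde\cV$, Theorem \ref{thm:phi}(3) gives $L_p\tilde\cG q=\tilde\cG(pq)$. Thus $\cG L_p=p\,\cG$ on $\cV$. The first paragraph also shows that $\tilde\cV$ is dense in $L^2((1+p^2)d\tilde h)$. So $\tilde\cV$ is a core for multiplication by $p$.
\end{proof}

\begin{rem}\label{rem:sharp}
The condition $\Re a_r>0$ cannot be omitted, even for $n=1$. Take two generic conjugate pairs with $-1<\Re a_1<0<\Re a_3$, so that $-1<\Re\tilde a_3<0<\Re\tilde a_1$. Define $dh$ and $\cG$ by the same formulas as above.

When Proposition \ref{prop:Tb} is continued to these parameters, the poles $\pm ia_1,\pm ia_2$ cross the real line. For the dual transform the poles $\pm i\tilde a_3,\pm i\tilde a_4$ do so. By Theorem \ref{thm:phi}(4) and symmetry, $\phi_{i\tilde a_r}$ is a non-zero multiple of $\ga_{a_r}^{-1}$. For $f\in\cV$ with $f(ia_1)=f(ia_2)=0$, the continuation of Proposition \ref{prop:II} therefore reads
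\[
f-\tilde\cG\cG f=\sum_{r=3,4}c_r\,(\cG f)(i\tilde a_r)\,\ga_{a_r}^{-1},\qquad c_r\ne0 .
\]
By Lemma \ref{lem:mom} some such $f$ has $(\cG f)(i\tilde a_3)\ne0$. As $\ga_{a_3}^{-1}$ and $\ga_{a_4}^{-1}$ are linearly independent, $\tilde\cG\cG$ is not the identity.

We have not treated type II for a real pair with $\tilde a_r\le0$. There a second family of chains would have to be added to $d\tilde h$.
\end{rem}

\end{document}
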